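\documentclass[a4paper, 10pt, reqno]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{La}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\liea}{\mathfrak{a}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Gutzmer formulas and Segal-Bargmann transforms on tubes in the compact Heckman-Opdam setting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a radial Gutzmer formula with a positive weight for every root system and all non-negative multiplicities. It makes the Heckman-Opdam polynomials, symmetric or not, an orthogonal basis of weighted Bergman spaces on tubes of arbitrary radius in the complex torus. Each of these spaces is the unitary image of $L^2$ under a spectral multiplier, and the Segal-Bargmann transform of Remling and R\"osler is the Gaussian member of the family. The threshold for the exponent of the weight at the boundary of the tube cannot be lowered in general. We also show that the radial averaging cannot be omitted: for the root system $C_2$, Gutzmer's formula for a single orbit need not hold with any positive measure.
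\end{abstract}

\section{Introduction}

On a compact symmetric space $U/K$, the heat operator maps $L^2(U/K)$ unitarily onto a weighted Bergman space on the complexification. This goes back to Hall \cite{Hall} and Stenzel \cite{St}. Faraut \cite{Far} deduced it from a more basic identity, the Gutzmer formula of Lassalle \cite{Las}, which evaluates the mean of $|F|^2$ over a single $U$-orbit. For $K$-invariant functions it states that each $Y$ in a Cartan subspace $\liea$ determines a positive measure $\mu_Y$ on the complex torus with
\begin{equation}\label{orbit}
\int |F|^2\,d\mu_Y=\sum_{\lambda\in\Lambda^+} r_\lambda\,|\widehat F(\lambda)|^2\,R_\lambda(2iY).
\end{equation}
Here the $R_\lambda$ are the spherical functions and the $r_\lambda$ are the Plancherel weights. Integration over $Y$ produces a large family of theorems of Segal-Bargmann type, on bounded tubes as well as on the full complexification.

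In Heckman-Opdam theory the root multiplicities $m_\alpha$ become free parameters, and there is no group $U$ to average over. The noncompact Segal-Bargmann transform was treated by \'Olafsson and Schlichtkrull \cite{OS}. In the compact case, Remling and R\"osler \cite{RR} showed that the heat transform maps the Weyl group invariant $L^2$-functions unitarily onto a Hilbert space $\mathcal H_t$ of entire functions. Their inner product is given by a series, or by an integral containing a generalized translation, and not by a Bergman weight. In rank one, Akemann, Nagao, Parra and Vernizzi \cite{ANPV} proved that the Gegenbauer polynomials are orthogonal on ellipses, which amounts to \eqref{orbit} for $A_1$. In the rational case of type $A$, with the three classical multiplicities, Xiao, Chen and Ryu \cite{XCR} identified eigenvalue densities of complex random matrices with decaying solutions of the Calogero system evaluated at $(z,\overline z)$. The Gaussian case of the weight below is a trigonometric relative of these densities.

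In this paper we prove a radial Gutzmer formula for all root systems and all $m\ge0$. To a function $h\geq 0$ on the half-line we attach an explicit weight $\omega_h$ on the complex torus such that
\begin{equation}\label{intro}
\int|F(z)|^2\omega_h(z)\,dz=\sum_{\lambda\in\Lambda^+}r_\lambda|\widehat F(\lambda)|^2\int_\liea e^{2\langle\lambda+\rho,y\rangle}h(|y|^2)\,dy
\end{equation}
for invariant $F$. The main point is positivity. We show that $\omega_h$ is positive whenever $e^{bs}h(s)$ is a positive superposition of the powers $(p-s)_+^{\nu-1}$, where $\nu>\gamma=\frac12\sum_{\alpha>0}m_\alpha$ and $b$ exceeds an explicit constant that does not depend on the support of $h$. Every such $h$ gives a unitary map of $L^2$ onto a full weighted Bergman space (Theorem \ref{main}). Invariance under the Weyl group is not needed; without it the weight becomes a positive definite matrix.

Compactly supported $h$ give Segal-Bargmann transforms on tubes of any radius. Gaussian $h$ give the theorem of \cite{RR}, with the norm of $\mathcal H_t$ decomposed into positive Bergman norms on bounded tubes. The threshold $\gamma$ is optimal in general (Proposition \ref{sharp}). Finally, the strongest statement one could ask for, namely \eqref{orbit} for all root systems and all $m\ge0$, is false (Theorem \ref{counter}).

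The weight is built from Dunkl operators for the affine Weyl group. Operators of this kind appear in \cite{BFV} and \cite{Ch}, and Hadamard expansions for Calogero-Moser operators in \cite{BV}. The positivity proof adapts the idea of Khas'minskii's lemma for Schr\"odinger semigroups (see \cite{Si}) to positive definite functions. That radial averaging can restore positivity in Dunkl theory is known from R\"osler's radial product formula \cite{Ro}. Our counterexample is close in spirit to the Wallach set obstruction of R\"osler and Voit \cite{RV}.

Section \ref{sec_back} fixes the notation. The weight is constructed in Section \ref{sec_weight} and shown to be positive in Section \ref{sec_pos}. Section \ref{sec_SB} contains the main theorem, and Section \ref{sec_orbit} the counterexample.

\section{Background from trigonometric Dunkl theory}\label{sec_back}

We follow the conventions of \cite{RR}; general references are \cite{HS} and \cite{Op}. Let $\liea$ be a Euclidean space of dimension $n$. Its inner product is extended bilinearly to $\liea_\CC$. We write $z=x+iy$, $dz=dx\,dy$ and $z^2=\langle z,z\rangle$, while $|z|$ is the Hermitian norm. Let $\Sigma$ be a possibly non-reduced root system spanning $\liea$, with Weyl group $W$, coroot lattice $Q^\vee$ and multiplicity function $m\ge0$. Put
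\[
\rho=\frac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha,\qquad \gamma=\frac12\sum_{\alpha\in\Sigma^+}m_\alpha,\qquad \gamma'=\frac12\sum_{\alpha\in\Sigma^+}m_\alpha|\alpha|,
\]
and $w_m(z)=\prod_{\alpha\in\Sigma^+}|2\sin\langle\alpha,z\rangle|^{m_\alpha}$. The torus $T=\liea/\pi Q^\vee$ lies in the tubes
\[
T_R=\{z\in\liea_\CC/\pi Q^\vee:\ |y|<R\},\qquad 0<R\le\infty .
\]
The inner product of $L^2(T,w_m)$ is denoted by $\langle\cdot,\cdot\rangle_m$. The letter $c$ stands for positive constants which may change from one occurrence to the next.

Let $\mathcal T$ be the span of the characters $e^{i\lambda}$, $\lambda\in\Lambda$, of $T$. The shifted Heckman-Opdam Laplacian
\[
\LL=|\rho|^2-\Delta-\sum_{\alpha\in\Sigma^+}m_\alpha\cot\langle\alpha,x\rangle\,\partial_\alpha+\sum_{\alpha\in\Sigma^+}\frac{m_\alpha|\alpha|^2}{2\sin^2\langle\alpha,x\rangle}(1-s_\alpha)
\]
is the sum of the squares of the Cherednik operators
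\[
\mathsf T_\xi=-i\partial_\xi+\sum_{\alpha\in\Sigma^+}\frac{m_\alpha\langle\alpha,\xi\rangle}{1-e^{-2i\alpha}}(1-s_\alpha)-\langle\rho,\xi\rangle
\]
over an orthonormal basis, see \cite{Sch}. The non-symmetric Heckman-Opdam polynomials $E_\lambda$, $\lambda\in\Lambda$, span $\mathcal T$. We normalize them to be an orthonormal basis of $L^2(T,w_m)$. They satisfy $\LL E_\lambda=|\lambda^++\rho|^2E_\lambda$, where $\lambda^+$ is the dominant element of $W\lambda$.

The symmetric polynomials $R_\lambda(z)=F_{\lambda+\rho}(iz)$, $\lambda\in\Lambda^+$, are an orthogonal basis of $\mathcal T^W$; here $F_\lambda$ is the hypergeometric function. They satisfy $p(\mathsf T)R_\lambda=p(\lambda+\rho)R_\lambda$ for invariant polynomials $p$, and $|R_\lambda(z)|\le e^{|\lambda||y|}$. We put $r_\lambda=\|R_\lambda\|_m^{-2}$ and $\widehat f(\lambda)=\langle f,R_\lambda\rangle_m$.

Let $G=\pi Q^\vee\rtimes W$ be the affine Weyl group. We write $t_v$ for translations and $\dot\sigma\in W$ for the linear part of $\sigma\in G$. The \emph{walls} are the hyperplanes $\langle\alpha,z\rangle=\pi l$ with $\alpha\in\Sigma^+$, $l\in\ZZ$. A point of $\liea_\CC$ is \emph{regular} if it lies on no wall; then its stabilizer in $G$ is trivial. Each wall is the zero set of a real affine function $a$ with unit gradient $e_a$. We fix one such $a$ per wall, with equal gradients for parallel walls. Let $s_a$ be the reflection in this wall, and let $k_a$ be the sum of $m_\alpha/2$ over the pairs $(\alpha,l)$ which define it. The function $k$ is $G$-invariant.

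For functions $u,u'$ on $G$ we set $(s_au)(\sigma)=u(s_a\sigma)$ and $(u,u')=\sum_\sigma u(\sigma)u'(\sigma)$. Let $\ell^p=\ell^p(G)$, and let $\delta_e$ be the indicator function of the identity. The operator
\[
C=\sum_ak_as_a:\ \ell^1\to\ell^\infty
\]
is convolution with a class function. On functions of $z$ with values in $\ell^p$ we consider
\[
H=\Delta-\sum_a\frac{k_a(k_a-s_a)}{a(z)^2}.
\]
All derivatives in $z$ are holomorphic (Wirtinger) derivatives. For $f\in\mathcal T$ put $f^\sharp(z)(\sigma)=f(\sigma^{-1}z)$. Let $\eta$ be a local branch of $\prod_{\alpha\in\Sigma^+}(2\sin\langle\alpha,z\rangle)^{m_\alpha/2}$, so that $|\eta|^2=w_m$. By \cite[Theorem 2.1.1]{HS} and the expansion $\sin^{-2}t=\sum_l(t-\pi l)^{-2}$,
\begin{equation}\label{conj}
H(\eta f^\sharp)=-\eta\,(\LL f)^\sharp .
\end{equation}

\section{The weight on the complex torus}\label{sec_weight}

For $z,\zeta\in\liea_\CC$ define a function on $G$ by
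\[
q(\sigma)=\tfrac14\big((z-\sigma\zeta)^2-(z-\zeta)^2\big).
\]
It acts on other functions by pointwise multiplication. We have $q(e)=0$, $q(s_a)=a(z)a(\zeta)$ and
\[
\Re q(\sigma)=\tfrac14|z-\sigma z|^2\qquad\text{if }\zeta=\overline z .
\]
Locally uniformly, $q(\sigma)=\frac14|\sigma0|^2+O(1+|\sigma0|)$. Hence the set of $(z,\zeta)$ with $\Re q(\sigma)>0$ for all $\sigma\ne e$ is open. Let $\mathcal D$ be its component containing the connected set of pairs $(z,\overline z)$ with $z$ regular.

For fixed $\sigma$ and $z$, the points $s_a\sigma z$ run through finitely many arithmetic progressions, whose differences depend on $\Sigma$ only. It follows that, as operators on $\ell^1$,
\begin{equation}\label{opnorm}
\|(s+q)^{-1}C\|\le c\,(s^{-1}+s^{-1/2}),\qquad \|e^{-\tau q}C\|\le c\,(1+\tau^{-1/2})
\end{equation}
for $s,\tau>0$. These bounds are locally uniform on $\mathcal D$ and uniform for $\zeta=\overline z$. They also hold with $\Re q$ in place of $q$. For the same reason $1_{G\setminus\{e\}}\,q^{-1}C$ is bounded on $\ell^1$, locally uniformly on $\mathcal D$.

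\begin{Def}
The holomorphic functions $U_j:\mathcal D\to\ell^1$ are defined by
\begin{equation}\label{rec}
U_0=\delta_e,\qquad q\,U_{j+1}=-(j+C)U_j\quad(j\ge0).
\end{equation}
\end{Def}

The $j$-th equation determines $U_{j+1}$ away from $e$. The next one, evaluated at $e$, gives $(j+1)U_{j+1}(e)=-\sum_ak_aU_{j+1}(s_a)$. Thus $\|U_j\|_1\le c^jj!$ locally uniformly. We show that the $U_j$ are the Hadamard coefficients of $H$. Put
\[
\nabla_\xi=\partial_\xi-\sum_a\frac{k_a\langle e_a,\xi\rangle}{a(z)}\,s_a .
\]

\begin{La}\label{hadamard}
For $j\ge1$ we have on $\mathcal D$
\[
(j+\partial_{z-\zeta})U_j=-HU_{j-1},\qquad (\nabla_\xi U_{j-1})(\sigma)=\tfrac12\langle\xi,\zeta-\sigma\zeta\rangle\,U_j(\sigma).
\]
\end{La}

\begin{proof}
By the identity theorem we may assume that $z$ and $\zeta$ lie in a small ball $B\subset\liea_\CC$ around a real regular point. Fix $\zeta$, and identify a map $F:B\to\CC^G$ with the function $\sigma^{-1}z\mapsto F(z)(\sigma)$ on the disjoint union $GB$. As $k$ is invariant, $H$ and $C$ keep their form, with $s_aF$ now read as $F\circ s_a$. On functions on $GB$ define
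\[
D_\xi F=\partial_\xi F-\sum_a\frac{k_a\langle e_a,\xi\rangle}{a}\,F\circ s_a,\qquad X_\xi F=\langle\xi,\,\cdot-\zeta\rangle F .
\]
In the $\sigma$-component these operators are $\nabla_{\dot\sigma\xi}$ and multiplication by $\langle\dot\sigma\xi,z-\sigma\zeta\rangle$.

Let $\mathcal F$ be the space of holomorphic maps $B\to\ell^2$. Convolution with $((t-l)^{-1})_{l\in\ZZ}$ is bounded on $\ell^2(\ZZ)$ for $t\notin\ZZ$, so $D_\xi$ preserves $\mathcal F$. We claim that on $\mathcal F$
\begin{equation}\label{dunkl}
[D_\xi,D_{\xi'}]=0,\qquad \sum_iD_i^2=H,
\end{equation}
where $i$ refers to an orthonormal basis. The terms with at most one reflection, and those with the same reflection twice, are computed as for a finite group and give the stated right-hand sides. It remains to see that the coefficient of each $\sigma=s_as_{a'}\ne e$ vanishes.

If $\sigma$ is a rotation, only the finitely many walls containing its fixed space contribute. The coefficient is then that of a finite dihedral group, and is zero by Dunkl's calculation \cite{Du89}. If $\sigma$ is a translation, then $a'=a+t$ with a fixed $t\neq0$. In the commutator every term vanishes because $e_a=e_{a'}$. In $\sum D_i^2$ the coefficient is, up to sign,
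\[
\sum_a\frac{k_ak_{a+t}}{a(a-t)}=\frac1t\sum_ak_ak_{a+t}\Big(\frac1{a-t}-\frac1a\Big),
\]
summed over one class of parallel walls. Since $k_{a+t}=k_{a-t}$, it telescopes to zero. This proves \eqref{dunkl}.

Let $\mathcal F_1$ be the space of holomorphic maps from $B$ into the Banach algebra $\{u\in\ell^1:|\sigma0|\,u\in\ell^2\}$. The potential of $H$ belongs to this algebra. So $H$ preserves $\mathcal F_1$, and $X_\xi\mathcal F_1\subset\mathcal F$. A termwise calculation on $\mathcal F_1$ gives
\[
[H,X_\xi]=2D_\xi,\qquad \sum_i[D_i,X_i]=n+2C .
\]

For $j\ge1$, the operator $j+\partial_{z-\zeta}$ is bijective on both spaces, with inverse $F\mapsto\int_0^1t^{j-1}F(\zeta+t(z-\zeta))\,dt$. Hence the first equations of the lemma have a unique solution $\widetilde U_j\in\mathcal F_1$ with $\widetilde U_0=\delta_e$. They say that the formal series
\[
K=r^{n/2}e^{r(z-\zeta)^2/4}\sum_{j\geq 0}\widetilde U_j\,r^{-j}
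\]
is annihilated by $r^2\partial_r-H$. By the commutation relations, so is $(X_\xi-\frac2rD_\xi)K$. This is a series of the same shape, with the coefficients
\[
\langle\dot\sigma\xi,\zeta-\sigma\zeta\rangle\widetilde U_j-2D_\xi\widetilde U_{j-1}\in\mathcal F\qquad(\widetilde U_{-1}=0).
\]
The coefficient with $j=0$ is zero, and therefore all of them are. This is the second equation of the lemma for $\widetilde U_j$. It means that $D_\xi K=\frac r2X_\xi K$, and so
\[
r^2\partial_rK=\sum_iD_i^2K=\frac r2\sum_iD_iX_iK=\Big(\frac r2(n+2C)+\frac{r^2}4(z-\sigma\zeta)^2\Big)K .
\]
Comparison of coefficients shows that the $\widetilde U_j$ satisfy \eqref{rec}. Thus $\widetilde U_j=U_j$.
\end{proof}

\begin{Def}
For small $s$ let $V(s)=\sum_jU_js^j/j!$. By \eqref{rec},
\begin{equation}\label{ode}
(s+q)V'(s)=-CV(s),\qquad V(0)=\delta_e .
\end{equation}
We continue $V$ to all $s\ge0$ as a solution of this linear equation in $\ell^1$, and put
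\[
\Phi_r=r\int_0^\infty e^{-rs}V(s)\,ds,\qquad K_r=(r/\pi)^{n/2}e^{r(z-\zeta)^2/4}\,\Phi_r\qquad(r>0).
\]
\end{Def}

The function $V$ is analytic in $s$ and holomorphic on $\mathcal D$. By \eqref{opnorm} it is $O(e^{c\sqrt s})$ locally uniformly. So $\Phi_r$ is well defined and tends to $\delta_e$ locally uniformly as $r\to\infty$. Lemma \ref{hadamard} gives
\[
(sV')'+\partial_{z-\zeta}V'+HV=0,\qquad \nabla_\xi V=\tfrac12\langle\xi,\zeta-\sigma\zeta\rangle V'
\]
for small $s$, hence for all $s$. Taking Laplace transforms here and in \eqref{ode}, we obtain componentwise
\begin{equation}\label{three}
r^2\partial_rK_r=HK_r,\qquad \nabla_\xi K_r=\tfrac r2\langle\xi,z-\sigma\zeta\rangle K_r,\qquad \partial_r\Phi_r=\Big(q+\frac Cr\Big)\Phi_r .
\end{equation}

\emph{From now on $z$ is regular and $\zeta=\overline z$.} We write $V(z,s)$ when $z$ has to be shown. The corresponding symmetries of $q$ and $C$ imply
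\begin{equation}\label{sym}
V(\sigma_1z,s)(\sigma_1\sigma\sigma_1^{-1})=V(z,s)(\sigma),\qquad V(z,s)(\sigma^{-1})=\overline{V(z,s)(\sigma)} .
\end{equation}
The next estimate shows that $w_m$ absorbs the singularities of $V$ along the walls.

\begin{La}\label{bound}
Let $M(s)=1+\int_0^s\|V'(t)\|_1dt$. With constants independent of $z$ and $s$,
\begin{equation}\label{Mbound}
M(s)\le c\,e^{c\sqrt s}\prod_{|a(z)|\le1}\Big(1+\frac s{|a(z)|^2}\Big)^{k_a}.
\end{equation}
In particular $w_m(z)M(s)\le c\,e^{c(|y|+\sqrt s)}$. Moreover,
\begin{gather}
w_m(z)\|\Phi_r\|_1\le c\,e^{c|y|}\prod_{|a(z)|\le1}\big(|a(z)|^2+r^{-1}\big)^{k_a}\qquad(r\ge1),\label{Phibound}\\
\int_Tw_m(z)\|V'(z,s)\|_1\,dx\le c\,s^{-1/2}e^{c(|y|+\sqrt s)}.\label{derbound}
\end{gather}
\end{La}

\begin{proof}
Fix a small $s_0\in(0,1)$, depending on $\Sigma$ only. For $s<s_0$ let $G_s$ be the group generated by all $\sigma$ with $|z-\sigma z|^2\le s$. A product of at most $|W|$ generators moves $z$ by at most $|W|\sqrt s$. Two such products with the same linear part differ by a short translation, and hence are equal. So there are at most $|W|$ of them, which forces them to exhaust $G_s$. Put
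\[
\gamma(s)=\sum_{s_a\in G_s}k_a,\qquad d(s)=\min\Big\{s_0,\ \min_{\sigma\notin G_s}|z-\sigma z|^2\Big\}>s .
\]
The increasing family $G_s$ takes at most $|W|$ values, and $d$ is constant where $G_s$ is. Therefore $\int_0^{s_0}ds/d(s)\le|W|$.

Outside $G_s$ we have $\Re q\ge d(s)/4$. By \eqref{ode} and \eqref{opnorm}, for $t\le s$,
\[
\|1_{G\setminus G_s}V'(t)\|_1\le\frac{cM(s)}{d(s)},\qquad\text{and so}\qquad \|1_{G\setminus G_s}V(s)\|_1\le\frac{c\,sM(s)}{d(s)} .
\]
On $G_s$ we use $|s+q|\ge s$ and
\[
\|1_{G_s}CV(s)\|_1\le\gamma(s)M(s)+c\,\|1_{G\setminus G_s}V(s)\|_1 .
\]
Together these give
\begin{equation}\label{gron}
M'(s)\le\Big(\frac{\gamma(s)}s+\frac c{d(s)}\Big)M(s).
\end{equation}
If $s_a\in G_s$, then $2|a(z)|\le|W|\sqrt s$. Hence integration of \eqref{gron} proves \eqref{Mbound} for $s\le s_0$. For $s\ge s_0$ we have $M'\le cs^{-1/2}M$ by \eqref{opnorm}, and \eqref{Mbound} follows in general.

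The number of walls with $|a(z)|\le1$ is bounded, and
\[
w_m(z)\le c\,e^{c|y|}\prod_{|a(z)|\le1}|a(z)|^{2k_a}.
\]
This yields the bound for $w_mM$, and also \eqref{Phibound}, since $|a|^2+s\le(|a|^2+r^{-1})(1+rs)$.

Finally, let $d_x$ be the distance from $x$ to the walls. Then $|z-\sigma z|\ge d_x$ for $\sigma\ne e$. Using \eqref{gron} for $s<\min(s_0,d_x^2)$ and \eqref{opnorm} otherwise, we find $M'\le c\,(1+(s+d_x^2)^{-1})M$. Integration over $x$ gives \eqref{derbound}.
\end{proof}

\begin{Def}
A \emph{profile} is a measurable function $h\ge0$ on $(0,\infty)$ with $0<\int_0^\infty h(t^2)e^{ct}dt<\infty$ for all $c$. Its \emph{multiplier} $\beta_h$ is given by
\[
\beta_h(|\lambda|^2)=\int_\liea e^{2\langle\lambda,y\rangle}h(|y|^2)\,dy .
\]
With
\[
V_h(z)=h(|y|^2)\,\delta_e+\int_0^\infty h(|y|^2+s)\,V'(z,s)\,ds,
\]
the \emph{matrix weight} and the \emph{scalar weight} of $h$ are
\[
\Omega_h(z)_{w,w'}=w_m(z)\sum_{\dot\sigma=w^{-1}w'}V_h(z)(\sigma),\qquad \omega_h(z)=w_m(z)\sum_{\sigma\in G}V_h(z)(\sigma),
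\]
where $w,w'\in W$. By \eqref{sym}, both are defined almost everywhere on $T_\infty$. We set
\[
\langle f,g\rangle_h=\frac1{|W|}\int_{T_\infty}\sum_{w,w'\in W}\Omega_h(z)_{w,w'}\,f(wz)\,\overline{g(w'z)}\,dz .
\]
\end{Def}

For invariant $f$ and $g$ this equals $\int f\,\overline g\,\omega_h\,dz$.

\begin{Prop}\label{identity}
For every profile $h$ and all $f,g\in\mathcal T$, the integral $\langle f,g\rangle_h$ converges absolutely and equals $\langle\beta_h(\LL)f,g\rangle_m$.
\end{Prop}

\begin{proof}
Absolute convergence follows from \eqref{derbound}. The substitution $z\mapsto w'z$ and \eqref{sym} show that $\langle f,g\rangle_h=\int(V_h,f^\sharp)\,\overline g\,w_m\,dz$. Both sides of the asserted identity are integrals of $h$ against complex measures on the half-line. By the uniqueness theorem for Laplace transforms it is enough to treat $h(s)=(r/\pi)^{n/2}e^{-rs}$. Then $V_h=K_r$, and we have to prove
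\begin{equation}\label{gauss}
I_r(f,g):=\int_{T_\infty}(K_r,f^\sharp)\,\overline g\,w_m\,dz=\langle e^{\LL/r}f,g\rangle_m .
\end{equation}
Replacing $y$ by $y/\sqrt r$ and using \eqref{Phibound}, we see by dominated convergence that $I_r(f,g)\to\langle f,g\rangle_m$ as $r\to\infty$. Since $\mathcal T$ is spanned by eigenfunctions of $\LL$, it remains to show that $r^2\partial_rI_r(f,g)=-I_r(\LL f,g)$.

By Lemma \ref{bound}, $w_m\|K_r\|_1$ and $w_m\|\partial_rK_r\|_1$ are bounded and have Gaussian decay in $y$, locally uniformly in $r$. By \eqref{three} the same holds for $w_m\|HK_r\|_1$. We claim that
\begin{equation}\label{green}
\int(HK_r,\chi f^\sharp)\,w_m\,dz=\int\big(K_r,\eta^{-1}H(\chi\eta f^\sharp)\big)\,w_m\,dz\qquad(\chi\in C_c^\infty(T_\infty)).
\end{equation}
We may work in a small ball in $\liea_\CC$ which contains the support of $\chi$ and meets only walls through its centre. Let $G_*$ be the finite group generated by the reflections in these walls, and let $\nabla^*$ be $\nabla$ with the sum restricted to them. Take a finite set $E\subset G$ with $G_*E=E$, and put $\psi=\chi\eta\,1_Ef^\sharp$. The functions
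\[
J_i=\overline\eta\,\big[(\partial_iK_r,\psi)-(K_r,\partial_i\psi)\big]=\overline\eta\,\big[(\nabla^*_iK_r,\psi)-(K_r,\nabla_i^*\psi)\big]
\]
do not depend on the branch $\eta$. Off the walls they satisfy
\[
\sum_i\partial_iJ_i=\overline\eta\,\big[(HK_r,\psi)-(K_r,H\psi)\big].
\]

The second equation in \eqref{three} gives $|\nabla_i^*K_r|\le c_E\|K_r\|_1$ on $E$. The function $\eta^{-1}\nabla^*_i\psi$ is bounded, because its singular terms combine to divided differences of $f$. Hence $J_i$ is bounded. The commutator of $H$ with $1_E$ involves only walls outside the ball. So by \eqref{conj}, $\|\eta^{-1}H\psi\|_\infty$ is at most $c$ divided by the distance to the walls, uniformly in $E$.

The walls have real codimension two. Thus $\sum\partial_iJ_i$ is integrable, and cutting off an $\eps$-neighbourhood of the walls produces an error $O(\eps)$ in the integration by parts. Therefore $\int\sum\partial_iJ_i\,dz=0$. Letting $E\uparrow G$, we obtain \eqref{green} by dominated convergence.

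Now take $\chi=\overline g\,\chi_0(y/N)$, where $\chi_0\in C_c^\infty(\liea)$ equals $1$ near $0$. Holomorphic derivatives annihilate $\overline g$, and the terms containing derivatives of $\chi_0$ vanish as $N\to\infty$. By \eqref{three} and \eqref{conj}, the limit of \eqref{green} is the required differential equation.
\end{proof}

\section{Positivity}\label{sec_pos}

Throughout this section a regular point $z$ is fixed. For a function $u$ on $G$ we write $u\ge0$ if $u$ is positive definite, that is, if the kernel $u(\sigma^{-1}\sigma')$ is positive semidefinite. An operator is called \emph{positive} if it preserves this property, and operators are ordered accordingly. If $u\in\ell^1$ and $u(\sigma^{-1})=\overline{u(\sigma)}$, then $\pm u\le\|u\|_1\delta_e$.

Let $P$ be convolution with the class function $\sum_{\alpha\in\Sigma^+}\frac{m_\alpha}2\sum_{l\in\ZZ}t_{\pi l\alpha^\vee}$. Like $C$, it satisfies \eqref{opnorm}.

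\begin{La}\label{bridge}
For $\tau>0$, the operators $e^{-\tau q}$ and $e^{-\tau q}(P\pm C)$ on $\ell^1$ are positive. For $t>0$,
\[
\int_0^te^{-\tau q}P\,e^{-(t-\tau)q}\,d\tau\le\big(\gamma t+\gamma'\sqrt{\pi t}\,\big)\,e^{-tq}.
\]
\end{La}

\begin{proof}
Let $\phi_\tau(\xi)=(\pi\tau)^{-n/2}e^{-|\xi|^2/\tau}$. Since $q(\sigma^{-1}\sigma')=\frac14(\sigma z-\sigma'\overline z)^2+|y|^2$, we have
\begin{equation}\label{schur}
e^{-\tau q(\sigma^{-1}\sigma')}=e^{-\tau|y|^2}\int_\liea\phi_\tau(\xi)\,e^{i\langle\xi,\sigma z\rangle}\,\overline{e^{i\langle\xi,\sigma'z\rangle}}\,d\xi .
\end{equation}
So $e^{-\tau q}$ is a positive definite function, and multiplication by it is positive by Schur's product theorem.

The operator $P\pm C$ is convolution with
\[
\sum_{\alpha\in\Sigma^+}\frac{m_\alpha}2\sum_{l\in\ZZ}\big(t_{\pi l\alpha^\vee}\pm t_{\pi l\alpha^\vee}s_\alpha\big).
\]
Each inner sum is a character of an infinite dihedral subgroup, extended by zero. The whole sum is therefore a positive definite class function, and defines a positive trace $\operatorname{tr}$ on $C^*(G)$. Let $0\le u\in\ell^1$. As $G$ is amenable, $\overline u$ is a positive element of $C^*(G)$. Hence $((P\pm C)u)(\sigma)=\operatorname{tr}(\overline u^{1/2}\sigma\,\overline u^{1/2})$ is positive definite.

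For the inequality, attach to $u\in\ell^1$ the matrices
\[
\widehat u(\xi)_{w,w'}=\sum_{v\in\pi Q^\vee}u\big((t_vw)^{-1}w'\big)\,e^{i\langle\xi,\,wz+v-w'\overline z\rangle}\qquad(\xi\in\liea).
\]
By the matrix form of Herglotz's theorem, $u\ge0$ if and only if $\widehat u(\xi)$ is positive semidefinite for all $\xi$. By Poisson summation, $\varpi=\sum_{\alpha}\frac{m_\alpha}2\sum_le^{i\pi l\langle\xi,\alpha^\vee\rangle}$ is a positive periodic measure on $\liea$. Formula \eqref{schur} gives
\[
(e^{-\tau q}u)^\wedge=e^{-\tau|y|^2}\phi_\tau*\widehat u,\qquad (e^{-\tau q}Pu)^\wedge=e^{-\tau|y|^2}\phi_\tau*(\varpi\,\widehat u).
\]
The convolutions converge, because $\widehat u$ grows at most exponentially. Next,
\[
\phi_\tau*\varpi\le\sum_{\alpha\in\Sigma^+}\frac{m_\alpha}2\sum_{l\in\ZZ}e^{-\tau\pi^2l^2/|\alpha|^2}\le\gamma+\frac{\gamma'}{\sqrt{\pi\tau}} .
\]
As a function of $\xi'$, the product $\phi_\tau(\xi-\xi')\phi_{t-\tau}(\xi'-\xi'')$ is $\phi_t(\xi-\xi'')$ times a translate of $\phi_{\tau(t-\tau)/t}$. Consequently
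\[
e^{-\tau q}P\,e^{-(t-\tau)q}\le\bigg(\gamma+\gamma'\sqrt{\frac t{\pi\tau(t-\tau)}}\,\bigg)e^{-tq}.
\]
Integration over $\tau$ finishes the proof.
\end{proof}

Call $u:(b,\infty)\to\ell^1$ \emph{completely monotone} if $u$ and all its iterated differences $u(r)-u(r+t)$, $t>0$, are $\ge0$. Equivalently, every quadratic form of the kernel $u(r)(\sigma^{-1}\sigma')$ is a completely monotone function of $r$. This property is preserved by positive operators, by pointwise limits, and by multiplication with scalar completely monotone functions. For $\nu>\gamma$ put
\[
b(\nu)=\frac{\pi\gamma'^2\,(2\nu+1)}{(\nu-\gamma)^2}.
\]

\begin{Prop}\label{CM}
If $\nu>\gamma$ and $b>b(\nu)$, then $(r-b)^{-\nu}\Phi_r$ is completely monotone on $(b,\infty)$.
\end{Prop}

\begin{proof}
Let $t=b/(2\nu+1)$. The hypothesis gives $\gamma t+\gamma'\sqrt{\pi t}\le\nu t$. By the last equation in \eqref{three},
\[
\Phi_r=e^{-tq}\Phi_{r+t}-\int_0^t\frac{e^{-\tau q}C\,\Phi_{r+\tau}}{r+\tau}\,d\tau .
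\]
Iteration yields $\Phi_r=S(r)\Phi_{r+t}$, where
\begin{gather*}
S(r)=e^{-tq}+\sum_{j\ge1}(-1)^j\int_{0<\tau_1<\dots<\tau_j<t}\frac{C_\tau\,d\tau}{(r+\tau_1)\cdots(r+\tau_j)},\\
C_\tau=e^{-\tau_1q}C\,e^{-(\tau_2-\tau_1)q}C\cdots C\,e^{-(t-\tau_j)q}.
\end{gather*}
By \eqref{opnorm} the $j$-th term has norm at most $(c/r)^j/\Gamma(1+j/2)$, so the series converges. Define $P_\tau$ like $C_\tau$, with $P$ in place of $C$. Lemma \ref{bridge} and induction on $j$ show that $P_\tau\pm C_\tau$ is positive and that $\int P_\tau\,d\tau\le(\nu t)^je^{-tq}$.

Let $u$ be completely monotone on a half-line contained in $(b,\infty)$. The function $\psi_\tau(r)=\prod_l(r+\tau_l)^{-1}$ is completely monotone, and so is $r^{-j}-\psi_\tau(r)$. Hence
\[
r^{-j}P_\tau u\pm\psi_\tau C_\tau u=(r^{-j}-\psi_\tau)P_\tau u+\psi_\tau(P_\tau\pm C_\tau)u
\]
is completely monotone. Integrating over $\tau$ and summing over $j$, we find that
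\begin{equation}\label{block}
S(r)u(r)-\Big(1-\sum_{j\ge1}\Big(\frac{\nu t}r\Big)^j\Big)e^{-tq}u(r)
\end{equation}
is completely monotone. The scalar factor in \eqref{block} is $1/\kappa(r)$, where
\[
\kappa(r)=\frac{r-\nu t}{r-2\nu t}
\]
is completely monotone. Multiplying \eqref{block} by $\kappa$ and adding $e^{-tq}u$, we conclude that $\kappa(r)S(r)u(r)$ is completely monotone. In particular $S(r)$ is positive.

We now replace $\kappa$ by a factor which telescopes. Let $\widetilde\kappa(r)=\big(\frac{r+t-b}{r-b}\big)^\nu$. Then
\[
\log\frac{\widetilde\kappa(r)}{\kappa(r)}=\int_0^\infty e^{-(r-2\nu t)s}\big(\nu(e^{ts}-1)-(1-e^{-\nu ts})\big)\frac{ds}s
\]
has a non-negative integrand, so $\widetilde\kappa/\kappa$ is completely monotone. Thus $\widetilde\kappa(r+it)S(r+it)$ preserves complete monotonicity on $(b,\infty)$ for $i=0,1,2,\dots$. With $S_L(r)=S(r)S(r+t)\cdots S(r+(L-1)t)$ it follows that
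\begin{equation}\label{approx}
\Big(\frac{r+Lt-b}{Lt}\Big)^\nu(r-b)^{-\nu}\,S_L(r)\delta_e
\end{equation}
is completely monotone.

Finally, $\Phi_r=S_L(r)\Phi_{r+Lt}$, and $\eps_L=\|\Phi_{r+Lt}-\delta_e\|_1$ tends to zero. By \eqref{sym} and the positivity of $S_L(r)$,
\[
(1-\eps_L)\,S_L(r)\delta_e\le\Phi_r\le(1+\eps_L)\,S_L(r)\delta_e .
\]
A positive definite function is bounded by its value at $e$, so $S_L(r)\delta_e\to\Phi_r$ pointwise on $G$. Now let $L\to\infty$ in \eqref{approx}.
\end{proof}

\begin{Cor}\label{elem}
Let $\nu>\gamma$, $b>b(\nu)$, $p>0$ and $h_p(s)=e^{-bs}(p-s)_+^{\nu-1}$. Then $V_{h_p}(z)\ge0$. For every compact set of regular points there is $\eps>0$ such that $V_{h_p}(z)\ge\frac12h_p(|y|^2)\,\delta_e$ on this set whenever $0<p-|y|^2<\eps$.
\end{Cor}

\begin{proof}
For $|y|^2\geq p$ we have $V_{h_p}(z)=0$. Otherwise $V_{h_p}(z)=e^{-bp}u(p-|y|^2)$, where $u=g\,\delta_e+g*V'$ and $g(s)=e^{bs}s^{\nu-1}$. The function $u$ is continuous on $(0,\infty)$ and has the Laplace transform $\Gamma(\nu)(r-b)^{-\nu}\Phi_r$. So $u\ge0$ by Proposition \ref{CM} and Bernstein's theorem. The second assertion holds because $u(s)=g(s)(\delta_e+O(s))$ in $\ell^1$, locally uniformly in $z$.
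\end{proof}

\section{The Segal-Bargmann transform on tubes}\label{sec_SB}

The flat case indicates what to expect.

\begin{Ex}
For $m=0$ we have $V=\delta_e$, and $\Omega_h(z)$ is $h(|y|^2)$ times the identity matrix. Proposition \ref{identity} is then Parseval's formula on the tori $T+iy$, integrated against $h(|y|^2)\,dy$. For general $m$ the multiplier is the same Euclidean integral, with $\lambda$ replaced by $\lambda^++\rho$.
\end{Ex}

\begin{Def}
A profile $h$ is \emph{admissible} if
\[
h(s)=e^{-bs}\int_{(s,\infty)}(p-s)^{\nu-1}\,d\mu(p)
\]
for some $\nu>\gamma$, $b>b(\nu)$ and a positive measure $\mu$ on $(0,\infty)$. Its \emph{radius} $R\in(0,\infty]$ is given by $R^2=\sup\operatorname{supp}\mu$. The weight $\Omega_h$ vanishes outside $T_R$. We write $\|F\|_h^2=\langle F,F\rangle_h$ and
\[
\mathcal H_h=\{F\in\mathcal O(T_R):\ \|F\|_h<\infty\}.
\]
\end{Def}

\begin{Thm}\label{main}
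Let $\Sigma$ be any root system, let $m\ge0$, and let $h$ be an admissible profile of radius $R$.
\begin{enumerate}
\item[\rm(1)] For almost all $z\in T_R$, the matrix $\Omega_h(z)$ is positive definite and $\omega_h(z)>0$.
\item[\rm(2)] Every $F\in\mathcal O(T_R)$ satisfies the Gutzmer formula
\[
\|F\|_h^2=\sum_{\lambda\in\Lambda}|\langle F,E_\lambda\rangle_m|^2\int_\liea e^{2\langle\lambda^++\rho,\,y\rangle}h(|y|^2)\,dy,
\]
where both sides may be infinite. For $W$-invariant $F$ this is \eqref{intro}.
\item[\rm(3)] $\mathcal H_h$ is a Hilbert space of holomorphic functions with orthogonal basis $(E_\lambda)$. The Segal-Bargmann transform
\[
f\longmapsto\beta_h(\LL)^{-1/2}f=\sum_{\lambda\in\Lambda}\beta_h\big(|\lambda^++\rho|^2\big)^{-1/2}\langle f,E_\lambda\rangle_m\,E_\lambda
\]
is a unitary isomorphism from $L^2(T,w_m)$ onto $\mathcal H_h$. It maps the $W$-invariant functions onto $\mathcal O(T_R)^W\cap L^2(T_R,\omega_h)$.
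\end{enumerate}
\end{Thm}

\begin{proof}
Choose $\nu'\in(\gamma,\nu)$ with $b>b(\nu')$, and let $h_p$ be the profiles of Corollary \ref{elem} with the exponent $\nu'$. Euler's beta integral gives
\[
h=\int_0^{R^2}h_p\,\vartheta(p)\,dp,\qquad \vartheta(p)=\frac1{B(\nu',\nu-\nu')}\int_{(p,\infty)}(p'-p)^{\nu-\nu'-1}d\mu(p').
\]
The density $\vartheta$ has a positive lower bound on $(0,p_0]$ for each $p_0<R^2$. By Fubini's theorem, $\Omega_h=\int\Omega_{h_p}\vartheta(p)\,dp$ almost everywhere.

(1) In the notation of Lemma \ref{bridge}, $\Omega_{h_p}=w_m\widehat{V_{h_p}}(0)$. By Corollary \ref{elem} these matrices are positive semidefinite. The values of $p$ slightly above $|y|^2$ show that, on each compact set of regular points of $T_R$, the weight $\Omega_h$ is bounded below by a positive multiple of the identity. Finally, $|W|\,\omega_h$ is the sum of the entries of $\Omega_h$.

(2) Fix $p<R^2$. The ordinary Fourier series of $F$ converges uniformly for $|y|^2\le p$; let $F_j\in\mathcal T$ be its partial sums. As $\Omega_{h_p}$ is integrable, $\|F-F_j\|_{h_p}\to0$. By Proposition \ref{identity}, $\beta_{h_p}(\LL)^{1/2}F_j$ is a Cauchy sequence in $L^2(T,w_m)$. Since also $F_j\to F$ in $L^2(T,w_m)$, we obtain
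\[
\|F\|_{h_p}^2=\sum_{\lambda\in\Lambda}\beta_{h_p}\big(|\lambda^++\rho|^2\big)\,|\langle F,E_\lambda\rangle_m|^2 .
\]
Integrate this against $\vartheta(p)\,dp$. All integrands are non-negative, so Tonelli's theorem gives the assertion.

(3) By the lower bound in (1) and the mean value inequality, $\|F\|_h$ controls the supremum of $|F|$ on compact sets of regular points. Every point of $T_R$ is the centre of a small analytic disc whose boundary consists of regular points. The maximum principle, applied to this disc and its nearby translates, extends the control to all compact subsets of $T_R$. So the inclusion $\mathcal H_h\to\mathcal O(T_R)$ is continuous, and $\mathcal H_h$ is complete by Fatou's lemma.

By Proposition \ref{identity}, the functions $\beta_h(|\lambda^++\rho|^2)^{-1/2}E_\lambda$ are orthonormal in $\mathcal H_h$. By (2), the expansion of each $F\in\mathcal H_h$ converges to $F$ in $\mathcal H_h$. Hence the transform is unitary. It commutes with $W$ because $\LL$ does.
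\end{proof}

We single out two cases. The first has an analogue for analytic Riemannian manifolds and small radii, due to Boutet de Monvel \cite{BdM}.

\begin{Cor}
Let $\nu>\gamma$, $b>b(\nu)$, $0<R<\infty$ and $h(s)=e^{-bs}(R^2-s)_+^{\nu-1}$. Then the $R_\lambda$ form an orthogonal basis of $\mathcal O(T_R)^W\cap L^2(T_R,\omega_h)$. The Poisson transform $e^{-R\sqrt\LL}$ is a topological isomorphism from the completion of $\mathcal T$ in the Sobolev norm $\|(1+\LL)^{-(2\nu+n-1)/8}f\|_m$ onto $\mathcal H_h$.
\end{Cor}

\begin{proof}
By Laplace's method, $\beta_h(|\lambda|^2)\asymp e^{2R|\lambda|}(1+|\lambda|)^{-\nu-(n-1)/2}$. Now apply Theorem \ref{main}.
\end{proof}

\begin{Cor}
Let $t>0$ and $h(s)=(2\pi t)^{-n/2}e^{-2t|\rho|^2-s/2t}$. The heat operator $e^{-t(\LL-|\rho|^2)}$ is unitary from $L^2(T,w_m)$ onto $\mathcal H_h$. The space $\mathcal H_t$ of \cite{RR} equals $\mathcal O(T_\infty)^W\cap L^2(T_\infty,\omega_h)$, and
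\[
\|F\|^2_{\mathcal H_t}=\frac1{|W|}\int_{T_\infty}|F(z)|^2\omega_h(z)\,dz .
\]
\end{Cor}

\begin{proof}
Since $b(\nu)\to0$ as $\nu\to\infty$, we can choose $\nu$ and $b$ with $b(\nu)<b<1/2t$. Then $h$ is admissible, with $d\mu=c\,e^{-(1/2t-b)p}dp$. Its multiplier is $\beta_h(\LL)=e^{2t(\LL-|\rho|^2)}$. The factor $1/|W|$ appears because \cite{RR} integrates over an alcove and not over $T$.
\end{proof}

The condition $\nu>\gamma$ cannot be relaxed in general, except possibly to $\nu\ge\gamma$.

\begin{Prop}\label{sharp}
Let $\Sigma=\{\pm1\}\subset\RR$ and $0<\nu<\gamma<\frac12$. Let $b\in\RR$ and $h_p(s)=e^{-bs}(p-s)_+^{\nu-1}$. If $p$ is small, then no positive measure $\mu$ on $T_\infty$ satisfies $\int|f|^2d\mu=\langle\beta_{h_p}(\LL)f,f\rangle_m$ for all $f\in\mathcal T^W$.
\end{Prop}

\begin{proof}
Take $z=\eps>0$. Then $q=\eps^2$ at the reflection $-1\in W$, while $q(\sigma)\ge|\sigma0|^2/c$ for $\sigma\notin W$. Rescale $s$ by $\eps^2$ and let $\eps\to0$. The operators which solve \eqref{rec} and \eqref{ode} for $U_{j+1}$ and $V'$ converge in norm. The limit equations are those for the group $W$, with $q(-1)=1$ and $k=\gamma$. They read
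\[
jU_j(e)=-\gamma U_j(-1),\qquad U_{j+1}(-1)=-jU_j(-1)-\gamma U_j(e),
\]
and give $U_j(e)+U_j(-1)=(-1)^j(\gamma)_j(1-\gamma)_j/j!$. For $p=\eps^2t$ with fixed $t>0$ we conclude that
\[
\eps^{2-2\nu}\,\frac{\omega_{h_p}(\eps)}{w_m(\eps)}\longrightarrow t^{\nu-1}\,{}_2F_1(\gamma,1-\gamma;\nu;-t).
\]
As $t\to\infty$, the hypergeometric function is asymptotic to
\[
\frac{\Gamma(\nu)\Gamma(1-2\gamma)}{\Gamma(1-\gamma)\Gamma(\nu-\gamma)}\,t^{-\gamma}<0 .
\]
So $\omega_{h_p}$ is negative on an open set for all small $p$.

Suppose that $\mu$ exists. By Proposition \ref{identity}, the images of $\mu$ and of $\omega_{h_p}dz$ under $z\mapsto\cos z$ have the same complex moments. These grow at most exponentially, so the image of $\mu$ has compact support. By the Stone-Weierstrass theorem the two images coincide, which is impossible.
\end{proof}

\begin{Rem}[Negative multiplicities]
Consider the real $m$ for which, at each point of $\liea$, the product of $|a(x)|^{2\min(k_a,0)}$ over the walls through that point is locally integrable. They form an open convex set. In rank one, or if all $k_a$ have the same sign, the condition just says $w_m\in L^1(T)$. Theorem \ref{main} remains true on this set if we use $|m_\alpha|$ in $\gamma$ and $\gamma'$, require $\nu>\max(\gamma,1)$, and take for $(E_\lambda)$ an orthonormal eigenbasis of $\LL$ in $\mathcal T$.

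Indeed, $V$ is holomorphic in $m$, and the proof of \eqref{Mbound} works for complex $m$ with the exponents $|k_a|$. Since $|a(z)|^2\ge|a(x)\langle e_a,y\rangle|$, the integral in \eqref{gauss} converges locally uniformly for complex $m$ near our set. The operator $\LL$ is triangular on $\mathcal T$, with entries polynomial in $m$. Thus \eqref{gauss}, the symmetry of $\LL$ and the formula for its eigenvalues persist by analytic continuation. For the bounded profiles $h_p$, the passage from \eqref{gauss} to Proposition \ref{identity} needs only \eqref{Mbound}. Section \ref{sec_pos} applies with $|m_\alpha|$ in the definition of $P$, and the proof of Theorem \ref{main} applies with $\nu'>\max(\gamma,1)$.
\end{Rem}

\section{Gutzmer's formula for single orbits}\label{sec_orbit}

For geometric multiplicities, radial formulas such as \eqref{intro} are averages of \eqref{orbit}. We now show that this explanation is not available in general.

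\begin{Thm}\label{counter}
Let $\Sigma$ be of type $C_2$, with multiplicity $2k_1$ on $\pm2e_1,\pm2e_2$ and $2k_2$ on $\pm e_1\pm e_2$. Suppose that $0<k_2<k_1\le\frac12$. Then there are arbitrarily small $Y\in\liea$ for which no positive measure $\mu_Y$ on $T_\infty$ satisfies \eqref{orbit} for all $F\in\mathcal T^W$.
\end{Thm}

We shall use two facts about the Bessel function $J(Y,\lambda)$ of the rational Dunkl theory with the same root system and the multiplicities $k_1,k_2$. First, $F_{\lambda/\eps}(\eps Y)\to J(Y,\lambda)$ as $\eps\to0$, locally uniformly in $\lambda$, see \cite{dJ}. Second, let $\Delta_k$ be the Dunkl Laplacian. By \cite{Du92}, every invariant polynomial $p$ satisfies
\begin{equation}\label{hecke}
\int_\liea p(Y)J(Y,\lambda)\,e^{-|Y|^2/2}\prod_{\alpha\in\Sigma^+}|\langle\alpha,Y\rangle|^{m_\alpha}\,dY=c\,e^{|\lambda|^2/2}\,(e^{\Delta_k/2}p)(\lambda),
\end{equation}
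with a constant $c>0$ independent of $p$ and $\lambda$.

\begin{proof}[Proof of Theorem \ref{counter}]
Here $T=(\RR/\pi\ZZ)^2$. Assume that $\mu_Y$ exists for all small $Y$. Then
\[
B_Y(f)=\sum_{\lambda\in\Lambda^+}r_\lambda|\widehat f(\lambda)|^2F_{\lambda+\rho}(Y)
\]
is, for small $Y$, the integral of $|f|^2$ against a positive measure. Let $\varphi_1=\cos^2z_1\cos^2z_2$ and $\varphi_2=\sin^2z_1\sin^2z_2$. For $I=(j,l)\in\ZZ_{\ge0}^2$ and integers $N\ge1$ put
\[
f_N^I=(N\varphi_1)^j(N\varphi_2)^l(1-\varphi_1-\varphi_2)^N\in\mathcal T^W,\qquad \eps=(2N)^{-1/2}.
\]
For fixed $Y$ and large $N$, the numbers $B_{\eps Y}(f_N^I)$ are the joint moments of $|N\varphi_1|^2$ and $|N\varphi_2|^2$ under a positive measure. Hence the matrix $\big(B_{\eps Y}(f_N^{I+I'})\big)_{I,I'}$ is positive semidefinite.

\smallskip
\emph{Step 1: Localization at a vertex.} Let $\kappa=k_1+\frac12$, let $L_j=L_j^{(\kappa-1)}$ be the Laguerre polynomials, and put
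\[
d\tau^I(\lambda)=\big(j!\,l!\,L_j(\lambda_1^2/2)L_l(\lambda_2^2/2)\big)^2e^{-|\lambda|^2}|\lambda_1\lambda_2|^{2k_1}\,d\lambda .
\]
We claim that, with $c_0>0$ independent of $I$ and $Y$,
\begin{equation}\label{limit}
\eps^{-2-4k_1}B_{\eps Y}(f_N^I)\longrightarrow c_0\int J(Y,\lambda)\,d\tau^I(\lambda).
\end{equation}
The left side is $\int F_{\lambda/\eps}(\eps Y)\,d\tau_N(\lambda)$, where $\tau_N$ is the $W$-average of the measure
\[
\eps^{-2-4k_1}\sum_{\lambda\in\Lambda^+}r_\lambda\big|\widehat{f_N^I}(\lambda)\big|^2\,\delta_{\eps(\lambda+\rho)} .
\]

Let $x_0=(\frac\pi2,0)$. The function $1-\varphi_1-\varphi_2=\frac12(1-\cos2z_1\cos2z_2)$ maps $T$ into $[0,1]$ and equals $1$ only at the two points of $Wx_0$. Moreover $\varphi_i(x_0+\xi)=\xi_i^2+O(|\xi|^4)$. So $f_N^I$ and all its derivatives are $O(\eps^\infty)$ on $T$ outside any neighbourhood of $Wx_0$. After a fixed cutoff near $x_0$,
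\[
f_N^I(x_0+\eps\xi)\longrightarrow(\xi_1^2/2)^j(\xi_2^2/2)^l\,e^{-|\xi|^2/2}
\]
in the Schwartz space, and similarly at the other point. Only walls of long roots pass through these two points. Therefore the operators $\eps\mathsf T_\xi$ preserve this kind of convergence. They act on the limits as $-i$ times the rational Dunkl operators of $\ZZ_2^2$ with multiplicity $k_1$, the short roots contributing $O(\eps)$.

We have $w_m(x_0+\eps\xi)\sim c\,\eps^{4k_1}|\xi_1\xi_2|^{2k_1}$. The unitary Hankel transform for the weight $|\xi|^{2k_1}$ on $\RR$ maps $(\xi^2/2)^je^{-\xi^2/2}$ to $j!\,L_j(\lambda^2/2)e^{-\lambda^2/2}$. Thus for every invariant polynomial $p$,
\[
\int p\,d\tau_N=\eps^{-2-4k_1}\langle p(\eps\mathsf T)f_N^I,f_N^I\rangle_m\longrightarrow c_0\int p\,d\tau^I .
\]

To control the tails, let $d$ be the distance from $x$ to $Wx_0$ in $T$. Taylor's formula gives $|1-\varphi_1-\varphi_2|\le\exp(c|y|^2-d^2/c)$ and $|\varphi_i|\le c\,(d^2+|y|^2)e^{c|y|}$ on $T_\infty$. Apply \eqref{gauss} and \eqref{Phibound} with $r=r_0/\eps^2$, where $r_0$ is large and fixed. We get
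\[
\int e^{|\lambda|^2/r_0}d\tau_N\le c\,\eps^{-4-4k_1}\int_{T_\infty}|f_N^I|^2\,e^{c|y|-r|y|^2}\,(d^2+|y|^2+\eps^2)^{2k_1}dz\le c,
\]
uniformly in $N$. Measures with a Gaussian moment are determined by their moments. So $\tau_N$ converges weakly to the $W$-average of $c_0\tau^I$. Since $|F_{\lambda/\eps}(\eps Y)|\le e^{|\lambda||Y|}$ on the support of $\tau_N$, the claim \eqref{limit} follows.

\smallskip
\emph{Step 2: Averaging over $Y$.} For each $Y\in\liea$, the right-hand sides of \eqref{limit} again form a positive semidefinite Hankel matrix. Integrate them over $Y$ as in \eqref{hecke}, with the non-negative polynomial $p(Y)=(Y_1^2-Y_2^2)^2$. We have
\[
\Delta_kp=8(1+2k_2)|Y|^2,\qquad \Delta_k|Y|^2=8(\kappa+k_2).
\]
In the variables $v_i=\lambda_i^2/2$ this gives
\[
\tfrac14\,e^{\Delta_k/2}p=(v_1-v_2)^2+2(1+2k_2)(v_1+v_2+\kappa+k_2).
\]
The measure $(j!\,L_j(v))^2e^{-v}v^{\kappa-1}dv$ has mass $j!\,\Gamma(j+\kappa)$. By the three-term recurrence, its mean is $2j+\kappa$ and its variance is $2j(j+\kappa)+\kappa$. Hence the numbers
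\[
n_I=j!\,\Gamma(j+\kappa)\;l!\,\Gamma(l+\kappa)\;\Pi(j,l)
\]
form a positive semidefinite matrix $(n_{I+I'})$, where
\begin{align*}
\Pi(j,l)={}&4(j-l)^2+2j(j+\kappa)+2l(l+\kappa)+2\kappa\\
&+2(1+2k_2)(2j+2l+3\kappa+k_2).
\end{align*}

\emph{Step 3: The contradiction.} Expand $\Pi(j,l)=\sum_{i,i'}c_{ii'}(j+\kappa)_i(l+\kappa)_{i'}$ in Pochhammer symbols. The constant term is
\[
c_{00}=\Pi(-\kappa,-\kappa)=4k_2(k_2-k_1)<0 .
\]
The density $g_\theta(u)=\int_0^\infty e^{-t-u/t}\,t^{\theta-2}dt$ on $(0,\infty)$ has the moments $j!\,\Gamma(j+\theta)$. So the $n_I$ are the moments of
\[
g(u_1,u_2)=\sum_{i,i'}c_{ii'}\,g_{\kappa+i}(u_1)\,g_{\kappa+i'}(u_2),
\]
and $\int Q^2g\,du\ge0$ for all real polynomials $Q$. The function $e^{\sqrt{u_1}+\sqrt{u_2}}\,g$ is integrable. The substitution $u_i=t_i^2$ thus turns $|g|\,du$ into an even measure on $\RR^2$ with an exponential moment. It follows that the polynomials are dense in $L^2(|g|\,du)$, and therefore $g\ge0$.

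On the other hand, $0<\kappa\le1$. As $u\to0$ we thus have $g_\kappa(u)\to\infty$, while $g_{\kappa+i}$ stays bounded for $i\ge1$. So $g$ has the sign of $c_{00}$ near the origin. This is a contradiction.
\end{proof}

\begin{Rem}
Three questions are not decided here. We do not know for which pairs $(\Sigma,m)$ formula \eqref{orbit} holds with positive measures, nor whether $b=0$ is allowed in Theorem \ref{main} for a fixed large $\nu$. We also do not know whether the ball $|y|<R$ can be replaced by an arbitrary $W$-invariant convex body.
\end{Rem}

\end{document}
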